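# Finite size rounding of the static transition in the mean-field Potts glass with five or more states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously how the discontinuous static transition of the fully connected $p$-state Potts glass, $p\ge5$, is rounded in a system of $N$ spins. At the transition temperature $T_0$, the correction to the energy and the mean overlap both decay with exponent $1/2$, in place of the values $2/3$ and $1/3$ suggested by simulations at $p=10$. The fourth order cumulant $g_4$ and the Guerra parameter $G$ satisfy $3G+1/(1-g_4)\to1$, uniformly down to $T_0$. The cumulant has a negative minimum of order $N$. This minimum and the step of $G$ lie above $T_0$, at distances of order $\sqrt{\ln N/N}$. These results need no unproved assumption. If the jump of the order parameter is unique, a condition on an explicit function of one variable which we prove for large $p$, we also obtain the scaling function in closed form. It gives the amplitudes and the law by which the intersections of the cumulant curves drift to $T_0$.

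## 1. Introduction

The mean-field Potts glass with more than four states is a standard model for the structural glass transition. Replica theory predicts a dynamical transition and, at a lower temperature $T_0$, a static one at which the order parameter jumps without latent heat [1–3]. Simulations see these singularities only in rounded form, so their interpretation requires a theory of the rounding.

Brangian, Kob and Binder [4] simulated the case $p=10$ with up to 2560 spins. Near $T_0\approx1.13$, their data suggested an energy correction proportional to $N^{-2/3}$ and a mean overlap proportional to $N^{-1/3}$. Their curves of $g_4$ and $G$ intersected near $T=1.31$ and $T=1.24$, far above the transition. They conjectured that these intersections approach $T_0$ slowly, and they asked for an analytical description of the rounding.

Several earlier results bear on this question. A phenomenological theory was proposed in [5]. Negative minima of the cumulant were studied in [6,7], and Ref. [7] notes that the infinite volume cumulant diverges on approaching a discontinuous glass transition from below. At ordinary first order transitions, the minimum is known to grow like the volume [8]. For the random energy model, whose energies are independent, finite size corrections can be calculated directly, and a window of width $N^{-1/2}$ with an error function profile appears [9]. Replica calculations of finite size corrections are given in [10].

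On the rigorous side, the limiting free energy of the Potts glass is known [11]. Kim [12] proved that it equals the annealed value at high temperature, and Dey and Kang [13] proved limit theorems for the free energy and the overlap there. For $p=10$ these second moment results require $T>1.42$, even for balanced configurations. The critical overlap distribution is known for the Sherrington–Kirkpatrick model [14], whose transition is continuous. We know of no corresponding finite size theory for the discontinuous transition of the Potts glass.

Here we give such a theory for the model of [4]. It has to reach beyond the $N^{-1/2}$ window, because $g_4$ and $G$ respond to rare samples with probability as small as $N^{-2}$. We use planting [15], Gaussian comparison [16], the constrained overlap bound of El Alaoui and Krzakala [17], Talagrand's cavity and lower tail arguments [18], and the Ghirlanda–Guerra identities [19].

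Section 2 defines the model. Section 3 states the results and derives their consequences for simulations. Section 4 analyses the overlap with a planted configuration. Sections 5 and 6 prove the two main results, and Sec. 7 concludes.

## 2. Model and methods

This section introduces the observables and then the tools used to calculate them.

Fix $p\ge5$ and put $d=p-1$. The states are represented by simplex vectors in $\mathbb R^d$ with $S_a\cdot S_b=p\delta_{ab}-1$. A uniformly chosen one has mean zero and identity covariance. Writing $S_i$ for the vector at site $i$, the Hamiltonian is

$$\mathcal H=-\sum_{i<j}J_{ij}\,S_i\cdot S_j .\tag{1}$$

The $J_{ij}$ are independent Gaussians with mean $\tilde J_0/(N-1)$ and variance $1/(N-1)$. We allow any fixed $\tilde J_0\le1-p/2$, which includes the choice $\tilde J_0=3-p$ of [4].

The disorder average is $\mathbb E$, the thermal average over independent replicas is $\langle\cdot\rangle$, and $\nu(f)=\mathbb E\langle f\rangle$. The energy per spin is $e=\nu(\mathcal H)/N$. With $|\cdot|$ the Euclidean or Frobenius norm, define

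$$m(\sigma)=\frac1N\sum_iS_{\sigma_i},\qquad R(\sigma,\tau)=\frac1N\sum_iS_{\sigma_i}S_{\tau_i}^{\mathsf T},\qquad q=\frac{|R|}{\sqrt d}.\tag{2}$$

Subscripts on $R$ and $q$, as in $q_{12}$, label pairs of replicas. As in [4], $\tilde\chi_{SG}=N\nu(q^2)/d$ and

$$g_4=1-\frac{d^2}{2}\,\frac{\nu(q^4)-\nu(q^2)^2}{\nu(q^2)^2},\qquad G=\frac{\nu(q_{12}^2q_{34}^2)-\nu(q^2)^2}{\nu(q^4)-\nu(q^2)^2}.\tag{3}$$

The constants $c,C>0$ do not depend on $N$. We write $\simeq$ when a ratio tends to one and $\asymp$ when it stays between two positive constants. A quantity is *negligible*, abbreviated "negl.", if it decays faster than every power of $N$. An event holds *overwhelmingly* if its complement has negligible probability. All estimates are uniform in the stated temperature ranges.

Put $\lambda=N/[(N-1)T^2]$ and $H(\sigma)=\sqrt{\lambda/2N}\sum_{i,j}\omega_{ij}S_i\cdot S_j$, with independent standard Gaussians $\omega_{ij}$. The covariance of $H$ is

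$$K(\sigma,\tau)=\tfrac12\lambda N|R(\sigma,\tau)|^2 .\tag{4}$$

Since $|R(\sigma,\sigma)|^2=d+(p-2)|m|^2$, the Gibbs weights are proportional to

$$W_\sigma=\pi(\sigma)\,e^{H(\sigma)-K(\sigma,\sigma)/2},\qquad \pi(\sigma)\propto e^{-\alpha N|m|^2/2}.\tag{5}$$

Here $\alpha=-\lambda(T\tilde J_0+p/2-1)$ is nonnegative for $T\ge1$. Except where indicated, the proofs take $\pi$ to be a probability measure on $\Sigma=\{|m|\le N^{-1/2}\ln N\}$. On this set

$$e^{-C\ln^2N}p^{-N}\le\pi\le Cp^{-N}.\tag{6}$$

Section 4.4 shows that this restriction changes averages only negligibly. The normalized partition function $L=\sum_\sigma W_\sigma$ has mean one.

The *planted ensemble* $\hat{\mathbb E}_n$, for $n=1,2$, is defined as follows. Draw $\sigma^1,\dots,\sigma^n$ independently from $\pi$, and set $H=H'+\sum_kK(\cdot,\sigma^k)$, where $H'$ has the original law. Writing $\hat{\mathbb E}=\hat{\mathbb E}_1$, a Gaussian shift gives

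$$\mathbb E\sum_\sigma W_\sigma F(\sigma,H)=\hat{\mathbb E}F,\qquad \mathbb E\sum_{\sigma,\tau}W_\sigma W_\tau F(\sigma,\tau,H)=\hat{\mathbb E}_2\big[e^{K(\sigma^1,\sigma^2)}F\big].\tag{7}$$

We also use Kahane's inequality [16]. For a centred Gaussian vector $X$ and coefficients $a_\sigma\ge0$, consider $\mathbb E(\sum a_\sigma e^{X_\sigma-\mathrm{Var}X_\sigma/2})^s$. If the covariance matrix is increased entrywise, this moment increases for $s\ge1$ and decreases for $0<s\le1$.

## 3. Static properties of the Potts glass

We first identify the transition temperature. We then state the results for finite $N$ and compare them with [4].

### 3.1 The transition temperature

For a standard Gaussian vector $z\in\mathbb R^d$, let

$$\ell_r=\ln\frac1p\sum_{a=1}^p e^{(rS_1+\sqrt r z)\cdot S_a-rd/2},\qquad \psi(r)=\mathbb E\,\ell_r,\tag{8}$$

and define

$$T_0^2=\frac1{\lambda_0}=\max_{r>0}\frac{4\psi(r)}{d\,r^2}.\tag{9}$$

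This is the one-step replica condition for the transition.

To see that the maximum exists, note that $e^{\ell_r}=1+\Upsilon$ is a likelihood ratio with respect to pure noise. Under the noise,

$$\mathbb E\Upsilon^2=\tfrac d2r^2+\tfrac{d(d-1)}6r^3+O(r^4),\qquad \mathbb E\Upsilon^3=dr^3+O(r^4),\qquad \mathbb E\Upsilon^4=O(r^4).$$

Expanding $(1+\Upsilon)\ln(1+\Upsilon)$ gives $\psi=dr^2/4+d(p-4)r^3/12+O(r^4)$. Also $\psi\le dr/2$, and $\psi$ is analytic for $r>0$. Hence $T_0>1$, and the maximum is attained at finitely many points $r_j>0$.

Put $q_j=T_0^2r_j$, so that $\psi'(r_j)=dq_j/2$, and let $q_*=\min_jq_j$. The weight and the moments of the second peak of the overlap distribution $P(q)$ are

$$w=\nu(q>q_*/2),\qquad w_k=\nu(q^k;\,q>q_*/2)\asymp w .\tag{10}$$

### 3.2 Results for every $p\ge5$

Fix $h>0$ and $T_1>T_0$, and call $T_0-h/\sqrt N\le T\le T_1$ the *basic range*. Put

$$y=\sqrt N(T-T_0),\qquad \chi=\frac1{1-T^{-2}},\qquad \mu=\frac{d\chi}{N}.$$

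**Result A.** *The quantity $N^{-1}\mathbb E\ln\sum_\sigma e^{-\mathcal H/T}$ tends to $\ln p+d/4T^2$ for $T\ge T_0$, and stays asymptotically strictly below this value for $1\le T<T_0$. In the basic range, $P(q)$ has negligible weight away from $0$ and the $q_j$, and*

$$e=-\frac d{2T}\big(1-\nu(q^2)\big)+O(N^{-1}),\qquad \nu(q^2)\simeq\mu+w_2,\qquad \nu(q)\le CN^{-1/2},\tag{11}$$

$$1-g_4\simeq\frac{\mu^2+d^2w_4/2}{(\mu+w_2)^2},\tag{12}$$

$$3G+\frac1{1-g_4}\longrightarrow1,\tag{13}$$

$$\exp\Big[-\Big(\sqrt{\tfrac12\ln N}+C+C|y|\Big)^2\Big]\le w\le CN^{-1/2}e^{-cy_+^2}+\text{negl.}\tag{14}$$

At $T_0$, therefore, both $e+d/2T_0$ and $\nu(q)$ are $N^{-1/2+o(1)}$. The exponents $2/3$ and $1/3$ considered in [4] cannot be the asymptotic ones. At the same temperature, $\tilde\chi_{SG}$ and $-g_4$ grow as $N^{1/2+o(1)}$, and $G\to1/3$.

By (12), the minimum of $g_4$ in the basic range is of order $-N$ and occurs where $w\asymp N^{-1}$. By (13), $G$ falls from $1/3$ to $0$ where $w\asymp N^{-2}$. Equation (14) places both features at $T-T_0\asymp\sqrt{\ln N/N}$.

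### 3.3 The scaling function

For exact amplitudes we need the jump of the order parameter to be well defined:

**(H)** The maximum in (9) is attained at a single point $r_0=q_0/T_0^2$.

For $p=10$, the numerical solution of the replica equations gives $T_0=1.1312$ and $q_0=0.452$ [3]. We prove (H) for all large $p$ in Sec. 6.4, but we have no analytic proof of it for $p=10$. Define

$$v=\mathrm{Var}\,\ell_{r_0}-\frac{dq_0^2}{2T_0^2},\qquad x=\frac{dq_0^2}{2T_0^3\sqrt v}\,\sqrt N\,(T-T_0).\tag{15}$$

Let $\phi$ and $\Phi$ be the standard normal density and distribution function.

**Result B.** *Assume (H). Then $v\ge dq_0^4/2T_0^2>0$. For every fixed $h$, uniformly in $-h\le x\le h\sqrt{\ln N}$,*

$$w\simeq\frac1{\sqrt{vN}}\,\frac{\phi(x)}{\Phi(x)} .\tag{16}$$

In particular, at $T_0$,

$$e+\frac d{2T_0}\simeq\frac{dq_0^2}{T_0\sqrt{2\pi vN}},\qquad g_4\simeq-d^2\sqrt{\frac{\pi vN}{8}}.$$

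To describe the whole curves, let $\chi_0=\chi(T_0)$, $N_0=2\pi vd^2\chi_0^2/q_0^4$ and $\delta_0=dq_0^2/8\chi_0$. The ratio of the two contributions to $\nu(q^2)$ is

$$U=\frac{q_0^2w}{\mu}\simeq\sqrt{\frac N{N_0}}\;\frac{e^{-x^2/2}}{\Phi(x)}.\tag{17}$$

Equations (12) and (13) become

$$1-g_4\simeq\frac{1+4\delta_0NU}{(1+U)^2},\qquad G=\frac13\,\frac{4\delta_0NU}{1+4\delta_0NU}+o(1).\tag{18}$$

Thus $\min g_4\simeq-\delta_0N$, which is $-0.050N$ with the values of [3]. The minimum and the point $G=1/6$ lie, respectively, at

$$x^2=\ln\frac N{N_0}+o(1),\qquad x^2=\ln\frac{16\delta_0^2N^3}{N_0}+o(1).\tag{19}$$

Their distances from $T_0$ are asymptotically in the ratio $1:\sqrt3$, whatever the value of $p$.

Now compare the sizes $N$ and $bN$, with $b>1$ fixed. Their $g_4$ curves do intersect. Every intersection in the basic range at which $g_4$ stays below a negative constant has $x>0$ and

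$$x^2=\frac2{1+b}\ln\frac{b^{3/2}N}{N_0}+o(1),\qquad -g_4\asymp N^{\frac12+\frac1{1+b}} .\tag{20}$$

Here $x$ refers to the size $N$. This is the drift conjectured in [4].

For existence, observe that the larger system has the lower $g_4$ at $x=0$, while the smaller system has the lower $g_4$ at its own minimum. For the location, let $U'$ be the value of $U$ at size $bN$. By (14), $x=O(\sqrt{\ln N})$ at such an intersection.

A finite limit of $x$ would require $(\phi/\Phi)(\sqrt b\,x)=\sqrt b\,(\phi/\Phi)(x)$. This is impossible for $x\ge0$, because $\phi/\Phi$ decreases. It is impossible for $x<0$, because $|x|\Phi(x)/\phi(x)=\int_0^\infty e^{-t-t^2/2x^2}dt$ increases with $|x|$. Hence $x\to\infty$ and $U'/U\to0$.

The condition on $g_4$ gives $NU'\ge c$. Equation (18) then excludes both a bounded $U$ and a $U'$ bounded away from zero. The two expressions for $1-g_4$ therefore reduce to $4\delta_0N/U$ and $4\delta_0bNU'$. Equating them gives $bUU'\to1$, which is (20).

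A different quantity does locate the transition. For bounded $x$,

$$\frac{\tilde\chi_{SG}}{\sqrt N}\simeq\frac{q_0^2}{d\sqrt v}\,\frac{\phi(x)}{\Phi(x)},$$

which is strictly decreasing in $x$. Its curves for two sizes therefore intersect at $T_0+o(N^{-1/2})$.

For $p=10$, the bound on $v$ gives $N_0\ge\pi d^3\chi_0^2/T_0^2\approx3.7\times10^4$. At $T_0$, the right side of (17) is thus below $0.53$ for every size simulated in [4]. Those sizes lie before the asymptotic regime, which is a plausible reason for an effective energy exponent between $1/2$ and $1$. We do not claim that (20) reproduces the intersection temperatures observed there.

## 4. Overlaps with a planted configuration

We show that, near $T_0$, only the overlaps $0$ and $q_j$ carry appreciable weight, and we then estimate this weight. In Secs. 4.1–4.3, $\lambda$ and the bounded parameter $\alpha\ge0$ may be varied independently, with $T_1^{-2}\le\lambda\le\lambda_0+CN^{-1/2}\ln N$.

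### 4.1 Reduction to a scalar order parameter

Let $\mathbf S\in\mathbb R^{nd}$ consist of $n$ independent uniform simplex vectors, called blocks. For a positive semidefinite matrix $Q$, let $\psi_n(Q)$ be the relative entropy of the law of $Q^{1/2}\mathbf S+z$ with respect to that of $z$. If the $\varrho_k$ are the eigenvalues of $Q$, then

$$\psi_n(Q)\le\frac1d\sum_k\psi(\varrho_k).\tag{21}$$

Equality requires $Q$ to be block diagonal, with each block a multiple of the identity. Reductions of this kind for other priors appear in [20].

To prove (21), we use the standard identity $\nabla\psi_n(Q)=\frac12\mathbb E[\bar{\mathbf S}\bar{\mathbf S}^{\mathsf T}]$, where $\bar{\mathbf S}$ is the posterior mean [17]. This gradient increases with $Q$ in the matrix order, because increasing $Q$ amounts to adding an independent observation. At $Q=tI$, permutation symmetry gives $\nabla\psi_n=\psi'(t)I/d$.

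Let $Q_t$ be $Q$ with its eigenvalues cut off at $t$, and let $\Pi_t$ project on the eigenvalues above $t$. Then

$$\frac{d}{dt}\psi_n(Q_t)=\mathrm{tr}\big(\Pi_t\nabla\psi_n(Q_t)\big)\le\frac{\psi'(t)}d\,\mathrm{tr}\,\Pi_t .$$

Integration gives (21).

Suppose equality holds, and take eigenvectors $u,u'$ with eigenvalues $\varrho>\varrho'$. For almost every $t\in(\varrho',\varrho)$, the additional observation that leads from $Q_t$ to $tI$ leaves the posterior mean of $u\cdot\mathbf S$ unchanged. The posterior is proportional to $e^{\mathbf y\cdot\mathbf S}$, where $\mathbf y$ has full support. The additional observation varies $\mathbf y$ along $u'$. So $u\cdot\mathbf S$ and $u'\cdot\mathbf S$ have zero posterior covariance for every $\mathbf y$.

Let the posterior concentrate on two states $a,b$ in one block, and on one state in the other block. The components of $u,u'$ in the first block then satisfy $[u\cdot(S_a-S_b)]\,[u'\cdot(S_a-S_b)]=0$ for all $a,b$. Any two nonconstant functions on a set both differ on some pair, so one of these components vanishes. Each block therefore lies in a single eigenspace.

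### 4.2 The gap in the overlap

Fix $n$ planted configurations, and let $\mathbf S_i$ collect their spins at site $i$. For a configuration $\tau$ with spins $S_i$, let $M=N^{-1}\sum_iS_i\mathbf S_i^{\mathsf T}$ be the $d\times nd$ matrix of its overlaps with them. It takes at most $N^C$ values.

Write $M=\Omega^2O$, with $\Omega=(MM^{\mathsf T})^{1/4}$ and $OO^{\mathsf T}=I$. With a standard Gaussian $d\times d$ matrix $\zeta$ and standard Gaussian vectors $z_i$, put

$$\Gamma(\tau)=\sqrt{\lambda N/2}\;\mathrm{tr}(\zeta\Omega^2),\qquad H_0(\tau)=\sqrt\lambda\sum_iz_i\cdot\Omega S_i .$$

The covariance of $H'+\Gamma$ exceeds that of $H_0$ by $\frac12\lambda N|R(\tau,\tau')-\Omega\Omega'|^2\ge0$. Apply Kahane's inequality with coefficients $\pi(\tau)e^{3\lambda N|M|^2/4}$, and use $\sum_iS_i\cdot M\mathbf S_i=N|M|^2$. For any set $\mathcal M$ of values and $0<\theta\le1$, conditionally on the planted configurations,

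$$\hat{\mathbb E}_n\Big(\sum_{M(\tau)\in\mathcal M}W_\tau e^{\Gamma(\tau)}\Big)^\theta\le\mathbb E\Big(C\sum_{M\in\mathcal M}e^{\sum_i\ell_i(M)-\lambda N|M|^2/4}\Big)^\theta,\tag{22}$$

where

$$\ell_i(M)=\ln\frac1p\sum_a\exp\Big[\sqrt\lambda\,\Omega S_a\cdot\big(z_i+\sqrt\lambda\,\Omega O\mathbf S_i\big)-\tfrac\lambda2|\Omega S_a|^2\Big].$$

Let $V_\lambda(M)=\mathbb E\ell_i(M)-\lambda|M|^2/4$, with $\mathbf S_i$ uniform. Let $P_0,P_1,P_2$ be the laws of $z$, of $z+\sqrt\lambda\,\Omega S$ and of $z+\sqrt\lambda\,\Omega O\mathbf S$. In terms of relative entropies,

$$\mathbb E\ell_i(M)=\mathrm{KL}(P_2\|P_0)-\mathrm{KL}(P_2\|P_1).$$

The first term equals $\psi_n(\lambda(M^{\mathsf T}M)^{1/2})$. With $s_k$ the singular values of $M$, (21) and (9) give

$$V_\lambda(M)\le\frac1d\sum_k\psi(\lambda s_k)-\frac\lambda4|M|^2\le\frac{\lambda(\lambda-\lambda_0)}{4\lambda_0}|M|^2.\tag{23}$$

The equality cases determine the zero set $\mathcal Z_n$ of $V_{\lambda_0}$. Since $M$ has rank at most $d$, at most one of its blocks can be nonzero. That block must be some $q_j$ times an orthogonal matrix, and $P_1=P_2$ forces this matrix to permute the simplex. So $\mathcal Z_n$ is finite, and consists of $0$ and the matrices just described.

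Near $0$, the first bound in (23) gives $V_{\lambda_0}\le-c|M|^2$, because $\lambda_0<1$. Near the other zeros, $\Omega$ is invertible and $V_{\lambda_0}$ is analytic. Łojasiewicz's inequality says that near an isolated zero, the modulus of an analytic function is at least a constant times a power of the distance [21]. Hence $V_{\lambda_0}\le-c\,\mathrm{dist}(M,\mathcal Z_n)^k$ for some $k$.

Put $\varepsilon=N^{-\kappa}$, with $\kappa>0$ small. Then $V_\lambda(M)\le-N^{-1/30}$ whenever $\mathrm{dist}(M,\mathcal Z_n)>\varepsilon$. For $|\lambda-\lambda_0|\le c'\varepsilon^k$ this follows by Lipschitz continuity in $\lambda$, and for smaller $\lambda$ it follows from (23).

Apply (22) to each $M$ separately, use (6) for the planted configurations, and use subadditivity of the power $\theta$. This gives

$$\hat{\mathbb E}_n\Big(\sum_{M(\tau)\in\mathcal M}W_\tau\Big)^\theta\le N^C\exp\Big(N\theta\sup_{\mathcal M}V_\lambda+CN\theta^2\Big).\tag{24}$$

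Markov's inequality with $\theta=cN^{-1/30}$ shows that

$$\sum_{\mathrm{dist}(M(\tau),\mathcal Z_n)>\varepsilon}W_\tau\le e^{-N^{0.9}}\quad\text{with planted probability at least }1-e^{-N^{0.9}}.\tag{25}$$

With $\theta=N^{-1/2}$ it shows that $L\le e^{N^{0.6}}$ overwhelmingly, for $n=1,2$.

Small overlaps can be treated by first moments. For fixed $\sigma\in\Sigma$ and uniform $\tau$, every unit linear functional of $R(\sigma,\tau)$ has variance $(1+o(1))/N$. Bernstein's inequality on a finite net of directions gives $\pi(|R|>t)\le Ce^{-\lambda_1Nt^2/2}$ for $t\le\varepsilon$, with any fixed $\lambda_1\in(\lambda_0,1)$. Hence the kernel $\mathcal K=e^K1_{|R|\le\varepsilon}$ satisfies, for some $s>1$,

$$\sum_\tau\pi(\tau)\mathcal K^s\le C,\qquad\sum_\tau\pi(\tau)\,\mathcal K\,1_{|R|>t}\le Ce^{-cNt^2}.\tag{26}$$

### 4.3 The weight of the planted state

For each $\sigma$, split $L=A(\sigma)+B(\sigma)+D(\sigma)$ as follows:

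- $A$ contains the $\tau$ with $|R(\tau,\sigma)|\le\varepsilon$.
- $B=\sum_jB_j$, where $B_j$ contains the $\tau$ whose overlap is within $\varepsilon$ of $q_j$ times a permutation of the simplex.
- $D$ contains the rest.

In the planted ensemble the argument $\sigma^1$ is omitted. By (26), $\hat{\mathbb E}A\le C$, and (25) bounds $D$.

Let $\xi_j=\frac d4q_j^2\sqrt N(\lambda_0-\lambda)$ and $v_j=\mathrm{Var}\,\ell_{r_j}-\lambda_0dq_j^2/2$. For $|\lambda-\lambda_0|\le CN^{-1/2}\ln N$ and $0<u\le\ln N$, we claim that

$$\ln\hat{\mathbb E}\big[B_j^{u/\sqrt N}\,\big|\,\sigma^1\big]\le-u\xi_j+\tfrac12u^2v_j+o(1),\tag{27}$$

uniformly in $\sigma^1\in\Sigma$.

Put $\theta=u/\sqrt N$. By color symmetry, $B_j$ is $p!$ times its part near $q_jI$, and we apply (22) to that part. On the left side, $\Gamma(\tau)$ differs from its value at $q_jI$ by at most $C\varepsilon\sqrt N|\zeta|$. Averaging over $\zeta$ therefore produces a factor of at least $\exp(u^2\lambda dq_j^2/4-o(1))$.

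On the right side, let $\Delta_M$ be the exponent at $M$ minus the exponent at $q_jI$. Its random part is a sum of independent terms bounded by $C\varepsilon(1+|z_i|)$. Its conditional mean is at most $C\varepsilon\sqrt N\ln N$, because $V_{\lambda_0}\le0$, while $\lambda-\lambda_0$ and the color imbalance of $\sigma^1$ are $O(N^{-1/2}\ln N)$. Thus, for $t>0$,

$$\mathbb Ee^{t\max_M\Delta_M}\le N^C\exp\big(Ct\varepsilon\sqrt N\ln N+Ct^2N\varepsilon^2\big).$$

Hölder's inequality, with exponent $\varepsilon^{-1/2}$ on this factor, removes $\max\Delta_M$ at the cost $1+o(1)$. The number of terms costs $N^{C\theta}\to1$.

It remains to evaluate the term at $q_jI$. Its summands are independent copies of $\ell_{\lambda q_j}$, whatever $\sigma^1$ is. A cumulant expansion gives (27), since

$$\psi(\lambda q_j)-\tfrac14\lambda dq_j^2=\tfrac d4q_j^2(\lambda-\lambda_0)+O\big((\lambda-\lambda_0)^2\big).$$

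Put $X=N^{-1/2}\ln B$. In the basic range, Chernoff's bound gives $\hat{\mathbb P}(X>-1)\le Ce^{-cy_+^2}+\text{negl.}$ Here we use (27) for $y\le\ln N$, and (23) and (24) beyond that.

One Gaussian coordinate will play a special role, namely $\gamma=H'(\sigma^1)/\sqrt{K(\sigma^1,\sigma^1)}$. With $\sigma^1$ and the orthogonal coordinates fixed, $\partial_\gamma H(\tau)=K(\tau,\sigma^1)/\sqrt{K(\sigma^1,\sigma^1)}$. Therefore

$$c\le\partial_\gamma X\le C,\qquad\text{and under (H)}\quad\partial_\gamma X=a\,(1+O(\varepsilon)),\quad a=q_0^2\sqrt{\lambda_0d/2}.\tag{28}$$

Let $\gamma_*$ be the value of $\gamma$ at which $B=1$. It is independent of $\gamma$.

### 4.4 The lower tail of the partition function

In the basic range, $\hat{\mathbb P}(X\le-1)\ge c$. For large $y$ this was just shown. For bounded $y$, (27) gives $\hat{\mathbb P}(X\le C)\ge1/2$, and by (28) a bounded shift of $\gamma$ completes the argument.

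Let $I_\sigma$ be the indicator of $B(\sigma)+D(\sigma)\le e^{-N^{1/5}}$. By (7), (25) and (26),

$$\mathbb E\sum_\sigma W_\sigma I_\sigma\ge c,\qquad\mathbb E\sum_{\sigma,\tau}W_\sigma W_\tau I_\sigma I_\tau\big(1+K(\sigma,\tau)\big)\le C.$$

The Paley–Zygmund and Markov inequalities give a set of disorders $\omega'$, of probability at least $c$, on which the first sum is at least $c$ and the second is at most $C$.

For such an $\omega'$, keep only the configurations with $I_\sigma(\omega')=1$. The logarithm of their total weight is convex in $\omega$. Its squared gradient at $\omega'$ is the average of $K$ over two such configurations, which is bounded. So $\ln L(\omega)\ge-C-C|\omega-\omega'|$. Gaussian concentration of the distance to a set now yields

$$\mathbb P(\ln L\le-t)\le Ce^{-ct^2}.\tag{29}$$

In particular, all negative moments of $L$ are bounded.

If an event for $k$ replicas has total weight $\mathcal W\le L^k$, its $\nu$-probability is at most $\mathbb E(\mathcal W/L^k)^{1/2}\le C(\mathbb E\mathcal W)^{1/2}$. It follows that

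$$\sqrt N|R|1_{|R|\le\varepsilon},\qquad\sqrt N|m|,\qquad\frac{H(\sigma)-K(\sigma,\sigma)}{\sqrt N}\qquad\text{have Gaussian tail bounds under }\nu.\tag{30}$$

The configurations outside $\Sigma$ have expected weight at most $Ce^{-c\ln^2N}$, so their removal is indeed negligible. Finally, the probability of an overlap in the gap is $\hat{\mathbb E}[D/L^2]$, which is negligible by (25) and (29).

## 5. The high temperature phase down to $T_0$

In this section we prove Result A. We first bound $w$ and then express the moments of $q$ through it.

### 5.1 Upper bound on $w$

By (7), $w=\hat{\mathbb E}[B/L^2]+\text{negl.}$ Let $A_0$ be the part of $A$ with $|R|\le N^{-1/3}$, evaluated at $\gamma=0$. For $|\gamma|\le\ln N$, each of its terms changes by a factor $\exp O(N^{-1/6}\ln N)$. By (26), the remainder of $A$ has negligible mean.

Planting only increases the weights. So $A$ is at least the partition function of $H'$, minus a quantity of negligible mean. Together with (29) and $\hat{\mathbb E}A\le C$, this shows that overwhelmingly $L\simeq A_0+B$, and that the event $\mathcal E=\{N^{-1}\le A_0\le e^{N^{1/5}}\}$ holds overwhelmingly. It also shows that $\hat{\mathbb E}[A_0^{-2};\mathcal E]\le C$.

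Since $B/L^2\le1/L$ has a bounded second moment, negligible events can be discarded. Hence

$$w=(1+o(1))\,\hat{\mathbb E}\Big[\frac B{(A_0+B)^2};\mathcal E\Big]+\text{negl.}\tag{31}$$

Neither $A_0$ nor $\mathcal E$ depends on $\gamma$. We integrate over $\gamma$ in the variable $t=\ln B$, using $\int e^t(A_0+e^t)^{-2}dt=1/A_0$.

Put $t_0=\sqrt N\varepsilon^{1/8}$. The region $|t|>2t_0$ contributes negligibly. In the remaining region $|\gamma-\gamma_*|\le C\varepsilon^{1/8}$, so $\phi(\gamma)=(1+o(1))\phi(\gamma_*)+\text{negl.}$ By (28),

$$w\le\frac C{\sqrt N}\,\hat{\mathbb E}\Big[\frac{\phi(\gamma_*)}{A_0};\mathcal E\Big]+\text{negl.}\tag{32}$$

Under (H) this is an equality, with $C$ replaced by $(1+o(1))/a$.

Since $\phi^2\le C(1-\Phi)$, we have $\hat{\mathbb E}\phi(\gamma_*)^2\le C\hat{\mathbb P}(X>0)$. The Cauchy–Schwarz inequality now gives the upper bound in (14). With (30), it also gives $\nu(q)\le CN^{-1/2}$.

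### 5.2 Lower bound on $w$

Use the comparison of Sec. 4.2 without planting, with the constant matrix $\Omega=\sqrt{q_j}\,I$, coefficients $\pi(\tau)$ and exponent $1-\theta$. For $0<\theta\le1/2$ and $\lambda\ge\lambda_0$,

$$\mathbb EL^{1-\theta}\le Ce^{\theta(1-\theta)N\lambda dq_j^2/4}\big(\mathbb Ee^{-\theta\ell_{\lambda q_j}}\big)^N\le Ce^{-cN\theta(\lambda-\lambda_0)+CN\theta^2}.\tag{33}$$

The last step uses convexity of $\psi$. This bound also holds without the restriction to $\Sigma$. With a small fixed $\theta$, it proves the statement on the free energy below $T_0$. The statement for $T\ge T_0$ follows from (29) and Jensen's inequality.

Now take $\theta=N^{-1/2}$. At $y=-h$, (33) gives $\mathbb E\ln L\le C-ch$, whereas $\mathbb E\ln L\ge-C$ at $y=0$. Integration by parts gives $\partial_\lambda\mathbb E\ln L=-Nd\,\nu(q^2)/4$, and the derivative in $\alpha$ is $O(\ln^2N)$. For a large fixed $h$, we therefore have $\nu(q^2)\ge cN^{-1/2}$ somewhere in $-h\le y\le0$. By (30), $w\ge cN^{-1/2}$ at that point.

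To pass to other temperatures, differentiate with respect to $\beta=1/T$:

$$\partial_\beta w=-\nu\big(1_{q_{12}>q_*/2}\,(\mathcal H_1+\mathcal H_2-2\mathcal H_3)\big).$$

By (30), the energy difference divided by $\sqrt N$ has Gaussian tails. Hence $|\partial_\beta w|\le C\sqrt N\,w\sqrt{\ln(2/w)}$. So $\sqrt{\ln(2/w)}$ is Lipschitz in $y$, which proves the lower bound in (14).

### 5.3 The moments of the overlap

We treat the peak at $q=0$ by the cavity method, in the unrestricted model. Its weights are

$$\exp\sum_{i<j}\Big[\sqrt{\lambda/N}\,\omega_{ij}\,S_i\cdot S_j-\frac\lambda{2N}(S_i\cdot S_j)^2-\frac\alpha N\,S_i\cdot S_j\Big].$$

Define $\nu_t$ by multiplying $\lambda$ and $\alpha$ by $t\in[0,1]$ in the terms with $j=N$. Let $s_l$ be the last spin of replica $l$, and let $R^-$ and $m^-$ omit the last site. Put $C_{ll'}=\lambda s_l\cdot R^-_{ll'}s_{l'}$ and $E_l=\alpha s_l\cdot m_l^-$. For a function $f$ of $k$ replicas,

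$$\partial_t\nu_t(f)=\nu_t\Big(f\Big[\sum_{l<l'\le k}C_{ll'}-k\sum_{l\le k}C_{l,k+1}+\tfrac{k(k+1)}2C_{k+1,k+2}-\sum_{l\le k}E_l+kE_{k+1}\Big]\Big).$$

In particular, $\nu_t(f)\le C\nu(f)$ for $f\ge0$. At $t=0$ the $s_l$ are uniform and independent of everything else.

Let $F$ be one of $R_{12}$, $|R_{12}|^2R_{12}$ and $|R_{34}|^2R_{12}$, with degree $j=1$ or $3$. Multiply it by a fixed smooth cutoff in each overlap that occurs in it, equal to one near $0$ and vanishing for $|R|\ge q_*/2$.

By symmetry between sites, $\nu(\mathrm{tr}\,F^{\mathsf T}R_{12})=\nu(s_1\cdot Fs_2)$. Expand $F$ to first order around $R^-$, and $\nu_t$ to first order around $t=0$. After averaging over the $s_l$, only two terms survive. The term $C_{12}$ gives $\lambda\,\mathrm{tr}\,F^{\mathsf T}R_{12}$, and the derivative of $F$ gives $N^{-1}\mathrm{div}_{R_{12}}F$.

Let $\Delta$ be $N^{-2}$ plus the sum of the squared magnetizations and mutual overlaps of the first eight replicas. The remainders, including the return from $\nu_0$ to $\nu$, are bounded by a constant times

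$$\nu\big(|F|\Delta+N^{-1}|\nabla F|\Delta^{1/2}+N^{-2}|\nabla^2F|\big),$$

with $F$ and its derivatives evaluated within $C/N$ of the actual overlaps. When all overlaps are at most $\varepsilon$, (30) bounds this by $CN^{-1-j/2}$. The other case contributes $O(\varepsilon w)+\text{negl.}$ Hence

$$(1-\lambda)\,\nu(\mathrm{tr}\,F^{\mathsf T}R_{12})=N^{-1}\nu(\mathrm{div}_{R_{12}}F)+O(N^{-1-j/2}+\varepsilon w).$$

Near zero the three divergences are $d^2$, $(d^2+2)|R_{12}|^2$ and $d^2|R_{34}|^2$. Write $q=\check q+\hat q$, with $\hat q=q1_{q>q_*/2}$. We obtain $\nu(\check q^2)=\mu+o(\mu+w)$ and

$$\nu(\check q^4)=(1+2/d^2)\mu^2+o(\mu^2+w),\qquad\nu(\check q_{12}^2\check q_{34}^2)=\mu^2+o(\mu^2+w).\tag{34}$$

For the second peak we use the exact identity

$$\nu\big(f\,[H(\sigma^1)-K_{11}]\big)=\nu\Big(f\Big[\sum_{l=2}^kK_{1l}-kK_{1,k+1}\Big]\Big).$$

Take $f=\hat q_{12}^2$ with $k=2$, and then $f=\hat q_{23}^2$ with $k=3$. By (30), the left side is $O(w\sqrt N\ln N)+\text{negl.}$, while $K_{ll'}=\frac12\lambda Nd\,q_{ll'}^2$. Up to errors $o(w)+\text{negl.}$, therefore,

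$$w_4=2\,\nu(\hat q_{12}^2q_{13}^2)=3\,\nu(\hat q_{12}^2q_{34}^2).\tag{35}$$

The mixed term $\nu(\check q_{12}^2\hat q_{34}^2)$ is at most $\varepsilon^2w+\text{negl.}$ Since $w\to0$, we also have $\nu(q^2)^2=\mu^2+o(\mu^2+w)$. Combining these with (34) and (35) gives

$$\nu(q^4)-\nu(q^2)^2\simeq\frac{2\mu^2}{d^2}+w_4,\qquad\nu(q_{12}^2q_{34}^2)-\nu(q^2)^2=\frac{w_4}3+o(\mu^2+w).$$

Inserting these expressions in (3) proves (12) and (13).

Finally, integration by parts in the couplings gives

$$e=-\frac d{2T}\big(1-\nu(q^2)\big)+O\big(\nu(|m|^2)+N^{-1}\big).$$

With (30), this completes the proof of Result A.

## 6. Derivation of the scaling function

We now assume (H) and take $-h\le y\le h\sqrt{\ln N}$. We show that $\ln B$ has density $\phi(x)/\sqrt{vN}$ near zero and is negative with probability $\Phi(x)$. We then show that $w$ is the ratio of these two numbers. Write $\xi$ for $\xi_j$.

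### 6.1 The law of the planted state

We first prove that (27) is sharp. For $1\le u\le C\sqrt{\ln N}$,

$$\hat{\mathbb E}e^{uX}\simeq e^{-u\xi+u^2v/2}.\tag{36}$$

Put $\theta=u/\sqrt N$, and use the comparison of Sec. 5.2 with exponent $1+\theta$. By (6) and (7),

$$e^{\theta(1+\theta)N\lambda dq_0^2/4}\;\hat{\mathbb E}L^\theta\ge e^{-C\theta\ln^2N}\,\hat{\mathbb E}\big[e^{\theta\sum_i\ell_i(q_0I)}\,\mathsf p^\theta\big].$$

Here $\mathsf p$ is the probability of $\Sigma$ under the product of the one-site posteriors.

Suppose for a moment that $\sigma^1$ is uniform. By color symmetry, a posterior sample is then uniform even after the exponential tilt, so the tilted mean of $1-\mathsf p$ is $o(1)$. Since $\pi\le Cp^{-N}$, the same holds when $\sigma^1$ has law $\pi$. Thus $\hat{\mathbb E}L^\theta$ is asymptotically at least the right side of (36).

We must pass from $L$ to $B$. Increase $\sqrt\lambda$ by $\delta=N^{-1/2}\ln N$, keeping $\pi$ fixed. The right side of (36) then diverges, while $\hat{\mathbb E}(A+D)^\theta\le C$ by (24), (26) and Jensen's inequality. So (36) holds at $\sqrt\lambda+\delta$.

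Each exponent in $B$ is a quadratic polynomial in $\sqrt\lambda$, with leading coefficient $O(N)$. Hence $\Lambda=\ln\hat{\mathbb E}B^\theta$ becomes convex in $\sqrt\lambda$ after adding $C\theta N\lambda$. Therefore

$$\Lambda(\sqrt\lambda)\ge2\Lambda(\sqrt\lambda+\delta)-\Lambda(\sqrt\lambda+2\delta)-C\theta N\delta^2 .$$

The last term vanishes, as does the second difference of $u\xi$. Applying (27) at $\sqrt\lambda+2\delta$ proves (36).

Because (27) is uniform in $\sigma^1$, (36) also holds conditionally on any event for $\sigma^1$ whose probability is bounded away from zero.

By (28), $X=(1+O(\varepsilon))(a\gamma+Y)$, where $Y=-a\gamma_*$ is independent of $\gamma$. We may replace $X$ by $a\gamma+Y$ in (36). Indeed, on $|X|\le\varepsilon^{-1/2}$ the two exponentials have ratio $1+o(1)$. The region $X<-\varepsilon^{-1/2}$ is negligible, and so is $X>\varepsilon^{-1/2}$, by (27) at $3u$. Thus

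$$\hat{\mathbb E}e^{uY}\simeq e^{-u\xi+u^2(v-a^2)/2}.$$

The logarithm of the left side is convex in $u$, so $v\ge a^2$. This is the first assertion of Result B. Also $\xi=x\sqrt v+O(N^{-1/2}\ln N)$.

Now tilt the law of $Y$ by $e^{uY}$, with $u=\xi_+/v+2$. Under the tilt, the moment generating function of $Y+\xi-u(v-a^2)$ converges on $[-1,1]$. So this variable tends in law to a centred Gaussian of variance $v-a^2$. Moreover,

$$e^{-uY}\phi(Y/a)=e^{u^2a^2/2}\,\phi\big((Y+ua^2)/a\big),$$

and $Y+ua^2$ differs from the centred variable by the bounded shift $uv-\xi$. A Gaussian convolution therefore gives the first of the two relations

$$\frac1a\,\hat{\mathbb E}\,\phi(\gamma_*)\simeq\frac{\phi(x)}{\sqrt v},\qquad\hat{\mathbb P}(X<0)\simeq\Phi(x).\tag{37}$$

For bounded $x$, the second follows in the same way from the bounded continuous function $e^{-uY}\Phi(Y/a)$. For $x\to\infty$ it follows from Chernoff's bound.

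Conditionally on $\sigma^1$, the ratios of the left sides of (37) to the right sides are uniformly bounded, by (27) and the same tilt. They tend to one in probability, since the argument applies on every event for $\sigma^1$ of probability at least $c$.

### 6.2 Reduction to two truncated partition functions

With $t_0=\sqrt N\varepsilon^{1/8}$ as before and $\eta=N^{-1/2}\varepsilon^{-1/4}$, define

$$f_1(t)=\tfrac12\eta\,e^{-\eta|t+t_0|},\qquad f_2(t)=e^{-\eta(t+t_0)_+},\qquad L_k=\sum_\sigma W_\sigma I_\sigma f_k(\ln B(\sigma)).$$

Both functions lie in $[0,1]$, satisfy $|f_k'|\le\eta f_k$, and are negligible for $t\ge-t_0/2$. On the event in (25), the factor $I_\sigma$ therefore changes $f_k$ only negligibly.

Put $\rho_1=\phi(x)/\sqrt{vN}$ and $\rho_2=\Phi(x)$. Both are at least $N^{-C}$.

The function $f_1$ is a probability density concentrated on $[-2t_0,-t_0/2]$, and $X$ has a bounded density by (28). Integrating over $\gamma$ and using (37), we find that $\hat{\mathbb E}[f_k(\ln B)\mid\sigma^1]/\rho_k$ is bounded and tends to one in probability.

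On $\mathcal E$, we have $\int f_1(t)(A_0+e^t)^{-1}dt\simeq1/A_0$. So the integration of Sec. 5.1 gives the same expression (32) for $\hat{\mathbb E}[f_1(\ln B)/L]$ as for $w$.

Also $\hat{\mathbb E}[1/L]=1$. The region $\ln B>t_0$ contributes negligibly to this mean. The region $|\ln B|\le t_0$ has vanishing probability, so it contributes $o(1)$ by (29). Hence

$$w=(1+o(1))\,\mathbb E\frac{L_1}L+\text{negl.},\qquad\mathbb E\frac{L_2}L\to1.\tag{38}$$

Since $\mathbb EL^{-2}\le C$, Result B follows from (38) once we show that

$$\mathbb E\big(L_1/\rho_1-L_2/\rho_2\big)^2\to0.\tag{39}$$

### 6.3 Independence of two planted states

Write $\sigma\perp\tau$ for $|R(\sigma,\tau)|\le\varepsilon$. In $\mathbb E[L_kL_l]$, the pairs that are not $\perp$ contribute at most $e^{-N^{1/5}}$, because of the truncation. By (7), the other pairs give an average in $\hat{\mathbb E}_2$ with weight $\mathcal K(\sigma^1,\sigma^2)$. By (26), negligible events can be discarded from this average. By (25), the indicators can then be dropped.

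Let $B^{(1)}$ and $B^{(2)}$ denote the values of $B(\sigma^1)$ and $B(\sigma^2)$ when only the respective configuration is planted. The structure of $\mathcal Z_2$ and (25) give, overwhelmingly,

$$B^{(1)}\le B(\sigma^1)\le e^{-N^{0.9}}+\sum_\tau W^{(1)}_\tau\,\mathcal K(\tau,\sigma^2),$$

where the $W^{(1)}_\tau$ are the terms of $B^{(1)}$. By (26), the mean of this sum over $\sigma^2$ is at most $CB^{(1)}$. Overwhelmingly it is thus at most $e^{N^{1/5}}B^{(1)}$. The same holds for $B(\sigma^2)$.

Since $\eta N^{1/5}\to0$, and since $f_k$ is constant up to negligible terms below $-N^{0.6}$, we obtain

$$\mathbb E[L_kL_l]=(1+o(1))\,\mathcal J(1)+\text{negl.},\qquad\mathcal J(t)=\mathbb E\big[\mathcal K\,f_k(\ln B^{(1)})\,f_l(\ln B^{(2)})\big].$$

In $\mathcal J(t)$, the two weights are built from disorders $\omega$ and $\omega^t$ with correlation $t$. Gaussian interpolation gives

$$\mathcal J'(t)=\tfrac12\lambda N\,\mathbb E\big[\mathcal K\,f_k'\,f_l'\,\langle|R(\tau^1,\tau^2)|^2\rangle_t\big],\tag{40}$$

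where $\tau^i$ is sampled from the terms of $B^{(i)}$. We show that this overlap is small, first for $t=1$.

Call a triple $(\sigma,\sigma';\tau)$ *bad* if $\sigma\perp\sigma'$ but $\tau$ is $\perp$ to neither. Let $\mathcal B$ be the total product weight of the bad triples. Every element of $\mathcal Z_2$ has a vanishing block, so such a $\tau$ is counted in the sum (25). With (7), (26) and Hölder's inequality, this gives

$$\mathbb E\big[\mathcal B;\,L\le e^{N^{0.6}}\big]\le e^{-cN^{0.9}}.$$

Suppose $\sigma^1\perp\sigma^2$, each $\tau^i$ contributes to $B(\sigma^i)$, and $\tau^1\not\perp\tau^2$. Then either $(\sigma^1,\sigma^2;\tau^1)$ or $(\tau^1,\sigma^2;\tau^2)$ is bad. The total weight of such quadruples is therefore at most $2L\mathcal B$.

In $\hat{\mathbb E}_2$, we have $\mathcal K\ge1$ and $L\le e^{N^{0.6}}$ overwhelmingly. By (7) and Markov's inequality, the pairs $\tau^1\not\perp\tau^2$ thus overwhelmingly have total weight at most $e^{-N^{0.8}}$. Removing the extra planting only decreases this weight.

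Let $\mathcal G$ be the event that both $B^{(i)}\ge e^{-N^{0.6}}$. We have shown that, for $t=1$ and every fixed positive integer $j$,

$$\mathbb E\big[1_{\mathcal G}\langle|R|^{2j}\rangle_t\big]\le\varepsilon^{2j}+\text{negl.}\tag{41}$$

The kernel $|R(\tau,\tau')|^{2j}$ is positive semidefinite, being a power of a covariance. After averaging over the independent $\sigma^1$ and $\sigma^2$, the left side of (41) therefore has the form $\mathbb E[\Xi(\omega)\cdot\Xi(\omega^t)]$ for a vector valued function $\Xi$. By the Cauchy–Schwarz inequality it is largest at $t=1$. So (41) holds for all $t\in[0,1]$.

Since $j$ is arbitrary, the event that $\mathcal G$ holds and $\langle|R|^2\rangle_t>\varepsilon$ is negligible. Outside $\mathcal G$, the product $f_k'f_l'$ is negligible. Equation (40) now gives

$$|\mathcal J'|\le C\eta^2N\varepsilon\,\mathcal J+\text{negl.}=C\varepsilon^{1/2}\mathcal J+\text{negl.}$$

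Hence $\mathcal J(1)=(1+o(1))\mathcal J(0)+\text{negl.}$

At $t=0$ the two factors are independent given $\sigma^1$ and $\sigma^2$. By Sec. 6.2 and (26), $\mathcal J(0)/\rho_k\rho_l=\mathbb E\mathcal K+o(1)$. The bounded number $\mathbb E\mathcal K$ does not depend on $k$ or $l$. Expanding the square proves (39), and with it Result B.

### 6.4 Condition (H) for large $p$

With $s=pr$ and independent standard Gaussians $z_a$,

$$\psi=\mathbb E\ln\frac1p\sum_ae^{s\delta_{a1}+\sqrt s z_a-s/2}-\frac s{2p}.$$

For a lower bound, keep only $a=1$ or use $\psi\ge0$. For an upper bound, apply Jensen's inequality to the terms $a\ge2$. Together these give

$$\psi=(s/2-\ln p)_++O(1+\sqrt s+s/p).$$

For $s\le\frac12\ln p$, we also have $\psi\le\mathbb E\Upsilon^2\le s^2e^s/p\le s^2p^{-1/2}$. It follows that $c_p=\max_s\psi/s^2\simeq1/(16\ln p)$ as $p\to\infty$, and that every maximizer has $s\simeq4\ln p$.

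Let $\mathsf C$ be the posterior covariance of the color indicators, and $\mathsf p_1$ the posterior probability of color 1. The standard second derivative formula gives

$$2\,\partial_s^2\psi=\mathbb E\,\mathrm{tr}\,\mathsf C^2\le\mathbb E\,\mathrm{tr}\,\mathsf C=\mathbb E(1-\mathsf p_1)\le\mathbb E\Big(\frac{1-\mathsf p_1}{\mathsf p_1}\Big)^{1/6}\le p^{1/6}e^{-5s/72}.$$

For $s\ge3\ln p$ this is at most $p^{-1/24}$. So for large $p$, the function $\psi-c_ps^2$ is strictly concave there and has a single maximizer. This proves (H).

## 7. Conclusions

We have determined the static finite size behavior of the mean-field Potts glass from high temperature down to, and including, the window around $T_0$. For every $p\ge5$, the corrections to the energy and to the mean overlap at $T_0$ decay with exponent $1/2$. The cumulant and the Guerra parameter are tied together by (13). Their characteristic features lie a factor of order $\sqrt{\ln N}$ outside the critical window, so that neither has a nontrivial finite crossing value at $T_0$.

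When the jump of the order parameter is unique, the single function (16) gives the leading rounding of the energy, the susceptibility, $g_4$ and $G$. It also gives the drift (20) of the cumulant intersections, and it shows that the intersections of $\tilde\chi_{SG}/\sqrt N$ locate $T_0$ to within $o(N^{-1/2})$.

Three questions remain open. For $p=10$, the exact amplitudes rest on condition (H), which agrees with the numerical solution of the replica equations but is not proved here; the exponents and (13) do not depend on it. We have not treated the finite size corrections at a fixed temperature below $T_0$. Nor have we treated the rounding of the dynamical transition, which was also studied in [4].
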